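\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ap}{a_\partial}
\newcommand{\cl}{\overline}

\title{Sharp Uniform Dimension Theorems for SLE\\ in Arbitrary Simply Connected Domains}
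\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $0<\kappa<8$ and $d=1+\kappa/8$. We prove that chordal SLE$_\kappa$ in any simply connected domain can be parametrized by Minkowski content between its endpoints, and that almost surely it then multiplies the Hausdorff and packing dimensions of all time sets by $d$. Box dimensions behave in the same way away from the endpoints, and up to any endpoint that satisfies a cone condition. Nothing is assumed about the boundary. We then pass from dimensions to measures: the $s$-dimensional Hausdorff measure of every time set lies between two logarithmically corrected $ds$-dimensional Hausdorff measures of its image. For $0<s<1$, both bounds are attained up to constants. The results also hold for self-similar SLE with stationary increments.
\end{abstract}

\section{Introduction}

The Schramm--Loewner evolution SLE$_\kappa$ \cite{Schramm,RS} is a family of random planar curves, characterized by conformal invariance and a Markov property, that describes scaling limits of critical interfaces. We fix $\kappa\in(0,8)$ and put $d=1+\kappa/8$, the dimension of the curve \cite{Beffara}. Its natural parametrization is given by the Minkowski content \cite{LR}
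\[
 \Cont_d(E)=\lim_{r\downarrow0}r^{d-2}\operatorname{Area}\{z:\dist(z,E)<r\}.
\]

Zhan \cite{ZhanU} proved an analogue of Kaufman's theorem \cite{Kaufman} for this parametrization: almost surely, the curve multiplies the dimensions of all time sets by $d$. He treated the two-sided whole-plane curve, which is self-similar with stationary increments (sssi), chordal SLE in the half-plane $\HH$, and chordal SLE in bounded piecewise $C^1$ Jordan domains. For $\kappa\le4$, when the curve avoids the boundary, he noted that the boundary hypothesis can be relaxed. We remove that hypothesis for all $\kappa<8$, and we find the sharp form of the theorem at the level of Hausdorff measures.

Let $D\subsetneq\C$ be simply connected, with distinct prime ends $a,b$, and let $F:\HH\to D$ be conformal with $F(0)=a$ and $F(\infty)=b$. Let $\xi$ be chordal SLE$_\kappa$ in $\HH$ from $0$ to $\infty$ in capacity time, and let $\Theta(t)=\Cont_d(\xi[0,t])$. By \cite[Theorem~1.1]{GRS}, the curve $\gamma_F=F\circ\xi$ is almost surely continuous on $(0,\infty)$, where $F$ is evaluated at real points as an angular limit. Its \emph{natural time} is the measure $|F'(\xi(t))|^d\,d\Theta(t)$.

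A prime end satisfies the \emph{cone condition} if it is the limit, as $u\downarrow0$, of a curve $\chi:(0,u_0]\to D$ parametrized by arclength with $\dist(\chi(u),\partial D)\ge cu$ for some $c>0$. A point of a $C^1$ boundary arc and a corner of positive angle are examples. We write $\gamma:J\to\cl D$ for $\gamma_F$ run in natural time. The interval $J$ contains an endpoint exactly when the corresponding prime end satisfies the cone condition. That this is well defined is part of the first theorem. Time sets need not be measurable, and $|I|$ denotes Lebesgue measure.

\begin{theorem}\label{thm:dim}
For every $(D,a,b)$ the following holds almost surely. Natural time is finite on compact subsets of $(0,\infty)$ and near each endpoint satisfying the cone condition, and $\Cont_d(\gamma(I))=|I|$ for every compact interval $I\subset J$. Simultaneously for all $A\subset J$,
\begin{equation}\label{eq:dim}
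 \mathfrak D(\gamma(A))=d\,\mathfrak D(A),\qquad
 \mathfrak D\in\{\dim_{\rm H},\dim_{\rm P},\underline{\dim}_{\rm B},\overline{\dim}_{\rm B}\},
\end{equation}
where for the two box dimensions $A$ must lie in a compact subinterval of $J$.
\end{theorem}

Some condition at the endpoints is necessary: the box dimension identities fail at a cusp (Proposition~\ref{prop:cusp}).

Let $\Hm^{p,q}$ be the Hausdorff measure with gauge $\phi_{p,q}(r)=r^p\log^q(e+1/r)$, let $\Hm^p=\Hm^{p,0}$, and set
\[
 \alpha(s)=\min\{1-s,\,(d-1)s\},\qquad \beta(s)=\frac{1-(d-1)s}{2}.
\]

\begin{theorem}\label{thm:meas}
There is a constant $C$, depending only on $\kappa$, such that for every $(D,a,b)$, almost surely, for all $A\subset J$ and all $s\in(0,1]$,
\begin{equation}\label{eq:meas}
 C^{-1}\Hm^{ds,-\alpha(s)}(\gamma(A))\le \Hm^s(A)\le C\,\Hm^{ds,\beta(s)}(\gamma(A)).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sharp}
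Let $0<s<1$. Almost surely, every nondegenerate subinterval of $J$ contains compact sets $A_1,A_2$ for which the four numbers
\[
 \Hm^s(A_1),\quad \Hm^{ds,-\alpha(s)}(\gamma(A_1)),\quad
 \Hm^s(A_2),\quad \Hm^{ds,\beta(s)}(\gamma(A_2))
\]
are positive and finite.
\end{theorem}

Thus neither gauge in \eqref{eq:meas} can be improved by any unbounded factor. Theorems~\ref{thm:dim} and~\ref{thm:meas} come from a covering theorem, in which $\Nc(E,r)$ is the least number of sets of diameter at most $r$ that cover $E$.

\begin{theorem}\label{thm:cover}
There is a constant $C$, depending only on $\kappa$, such that for every $(D,a,b)$, almost surely, the following holds for each compact interval $I\subset J$ and all sufficiently small $r$. Put $L=\log(1/r)$.
\begin{enumerate}[label=\rm(\roman*)]
\item For every interval $I'\subset I$,
\[
 \Nc(\gamma(I'),r)\le C\bigl(r^{-d}|I'|+L\bigr),\qquad
 r^{-d}|I'|\le C\bigl(\Nc(\gamma(I'),r)+L\bigr).
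\]
\item For every $z\in\C$, the set $I\cap\gamma^{-1}(\cl B(z,r))$ is covered by at most $CL^{1/2}$ intervals of length $r^dL^{(1-d)/2}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sssi}
Theorems~\ref{thm:dim}--\ref{thm:cover} hold for sssi SLE$_\kappa$, with $J=\R$.
\end{corollary}

Part (i) gives the modulus of continuity $Ct^{1/d}(\log(1/t))^{1-1/d}$. Holden and Yuan \cite{HY} found this modulus for the sssi curve and for segments that avoid the boundary, and expected it to extend to domains whose boundary is not too rough. Here it holds at boundary contacts in every domain. Part (ii) bounds the time spent in a disc by $Cr^dL^{1-d/2}$. For the half-plane and sssi curves this bound is due to Zhan \cite{ZhanExp}, using a tail estimate from \cite{OAI}.

Those two bounds are not enough for Theorem~\ref{thm:meas}, even for the sssi curve. One also needs the box count in (i) and the number of intervals in (ii). Uniform measure bounds with logarithmic gauges go back to Perkins and Taylor \cite{PT}, for Brownian motion and stable processes. At $s=1$ our bounds are not sharp. The exact gauge of the trace is $r^d(\log\log(1/r))^{1-d/2}$ \cite{OAI}, and the resulting measure is a multiple of natural time \cite{ZhanH}.

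The approach of \cite{ZhanU} transfers half-plane estimates through H\"older charts, which a general domain does not have. We instead prove estimates that are uniform over domains, so that they can be reapplied at any stopping time. The central one says that the total number of visits to $n$ disjoint discs is $O(n)$, with an exponential tail. Its proof uses a supermartingale with two terms: the number of narrow passages that the curve is still forced to cross, and the amount of open space that remains. The first term is inspired by the crossing index of Kemppainen and Smirnov \cite{KS}. We control $F$ along the curve by an area argument adapted from Garban, Rohde and Schramm \cite{GRS}. For sharpness we steer the curve along long corridors at exponential cost, as in \cite{Rezaei,HY,OAI}.

Section~\ref{sec:prelim} collects preliminaries. Sections~\ref{sec:cross}, \ref{sec:occ} and~\ref{sec:lower} bound the number of visits, the occupation time, and the speed of the curve. Section~\ref{sec:proofs} proves the covering, measure and dimension theorems, and Section~\ref{sec:sharp} proves sharpness.

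\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and known results}

Unless we say otherwise, $c$, $C$ and implicit constants depend only on $\kappa$. Put $\ap=8/\kappa-1$ and $\D_+=\{w\in\HH:|w|<1\}$, and let $dA$ be area. Through Section~\ref{sec:lower} we use capacity time, and the \emph{duration} of a subarc is its natural time.

Let $W$ be the driving function of $\xi$, with filtration $(\F_t)$, and let $R_t=\max_{u\le t}|\xi(u)|$. Let $H_t$ be the unbounded component of $\HH\setminus\xi[0,t]$, and let $f_t:\HH\to H_t$ be conformal with $f_t(0)=\xi(t)$ and $f_t(w)\sim w$ at $\infty$. Put $F_t=F\circ f_t$ and $D_t=F(H_t)$. For $z\in D_t$ define
\[
 Z_t=F_t^{-1}(z),\quad \theta_t=\arg Z_t,\quad S_t=\sin\theta_t,\quad
 \Upsilon_t=\Im Z_t\,|F_t'(Z_t)|,\quad G_t=\Upsilon_t^{d-2}S_t^{\ap}.
\]
We set $S_t=\Upsilon_t=G_t=0$ off $D_t$. We also write $\delta(w)=\Im w\,|F'(w)|$, and $g=F(i(0,\infty))$ for the hyperbolic geodesic from $a$ to $b$. By Koebe's theorems, $\Upsilon_t(z)$ is within a factor $2$ of $\dist(z,\partial D_t)$, and
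\begin{equation}\label{eq:koebe}
 \delta(w')\asymp_u\delta(w),\qquad |F(w')-F(w)|\lesssim_u\delta(w)
\end{equation}
when $w,w'$ are at hyperbolic distance at most $u$. We use the following facts.

\begin{enumerate}[label=(K\arabic*)]
\item The curve $\xi$ is transient, and $f_t(w)$ is continuous on $[0,\infty)\times\cl\HH$ (\cite{RS} and \cite[Corollary~2.4]{Pom}). After a stopping time $\tau$, the curve $\gamma_F$ is the image under $F_\tau$ of an independent copy of $\xi$. SLE$_\kappa$ is reversible \cite{ZhanRev,MS}.
\item For real $x\ne0$, $\PP\{\xi\text{ meets }\cl B(x,r)\}\lesssim(r/|x|)^{\ap}$ \cite{AK}.
\item The function $\Theta$ is continuous and strictly increasing, and $d\Theta$ does not charge $\xi^{-1}(\R)$. A finite union of time-disjoint compact subarcs of $\gamma_F$ contained in $D$ has Minkowski content equal to its total duration. Durations are unchanged by restarting or reversing the curve. See \cite{LR} and \cite[Sections~2, 3 and~5]{ZhanU}.
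\item Let $\mu_t(B)$ be the natural time spent in $B$ by $\gamma_F[0,t]$, and let $\mu=\mu_\infty$. There is $c_*>0$ such that, for Borel $B$ and stopping times $\tau$,
\[
 \EE[\mu(B)\mid\F_\tau]=\mu_\tau(B)+c_*\int_BG_\tau\,dA .
\]
For $D=\HH$ see \cite{LR} and \cite[(4.3)]{ZhanDec}. The general case is a change of variables.
\end{enumerate}

\subsection{Gates and harmonic measure}

The \emph{left} and \emph{right sides} of $D_t$ are the arcs of prime ends $F_t((-\infty,0))$ and $F_t((0,\infty))$. The left side has harmonic measure $\theta_t/\pi$. A \emph{gate} of $D_t$ is a crosscut joining the two sides. It meets every path in $D_t$ from the tip to $b$, and its closure meets $\gamma_F[t,\infty)$. For a disc $\Delta$ and $z\in\Delta\cap D_t$, let $h_t(z)$ be the probability that Brownian motion from $z$ leaves $\Delta$ before it leaves $D_t$.

\begin{lemma}\label{lem:gate}
\begin{enumerate}[label=\rm(\alph*)]
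\item There is $C_1$ such that, for each $y>0$, $D$ has a gate contained in $B(F(iy),C_1\delta(iy))$ whose preimage lies in $\{y/C_1<|w|<C_1y\}$.
\item If $\Delta$ contains no gate of $D_t$, then $S_t\le\pi h_t$ on $\Delta\cap D_t$.
\item If $\gamma_F[t,t']$ avoids $\Delta$, then $|\theta_{t'}-\theta_t|\le\pi h_t$ on $\Delta\cap D_{t'}$.
\item If $\Delta=B(x,2r)$, then $\int_{B(x,r)\cap D_t}(h_t/\Upsilon_t)^{2-d}\,dA\lesssim r^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Brownian motion from $F(iy)$ exits through each side with probability $1/2$. By the Beurling estimate, it obeys both spatial constraints with probability at least $3/4$ when $C_1$ is large. The union of two such paths, one to each side, contains a gate.

(b) For the same reason, at most one side can be reached from $z$ inside $\Delta$. The other side has harmonic measure at most $h_t(z)$.

(c) A Brownian path that leaves $D_t$ inside $\Delta$ leaves $D_{t'}$ at the same moment and through the same side.

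(d) Take $r=1$, and a smooth cutoff $\varphi$ supported in $\Delta$ and equal to $1$ on $B(x,1)$. Hardy's inequality for simply connected domains \cite{Ancona}, which has an absolute constant, and integration by parts give
\[
 \int_{D_t}\frac{(\varphi h_t)^2}{\Upsilon_t^2}\,dA\lesssim\int_{D_t}|\nabla(\varphi h_t)|^2\,dA=\int_{D_t} h_t^2|\nabla\varphi|^2\,dA\lesssim1 .
\]
Now apply H\"older's inequality.
\end{proof}

We will also use two standard facts from \cite[Chapter~2]{Pom}. A point of $\HH$ that $\xi$ visits for the first time at time $t$ represents only one prime end of $H_t$. If $F$ has a limit along a path ending at a real point, then this is its angular limit there (Lindel\"of's theorem).

\subsection{Distortion along the curve}

\begin{lemma}\label{lem:return}
The probability that $\xi$ returns to $\cl B(0,1)$ after reaching $\partial B(0,R)$ is $O(R^{-\ap})$.
\end{lemma}

\begin{proof}
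Let $R$ be large, and condition on $\xi$ up to its hitting time $\tau$ of $\partial B(0,R)$. The ray going radially outward from $\xi(\tau)$ meets every gate of $H_\tau$, so $B(0,R)$ contains none. Take $F=f_\tau$, and let $\xi'$ be the restarted curve. By Lemma~\ref{lem:gate}(b), $\Im w/|w|\lesssim1/R$ whenever $|F(w)|<2$.

Let $E_w$ be the event that $\xi'$ meets $\cl B(\Re w,2\Im w)$. By (K2),
\[
 X=\int_{F^{-1}(B(0,4))}|F'(w)|^2\Bigl(\frac{|w|}{\Im w}\Bigr)^{\ap}\mathbf 1_{E_w}\,dA(w)
\]
has conditional expectation $O(1)$. Suppose that $|F(\xi'(t))|\le1$. If $w$ lies vertically above $\xi'(t)$ and $|F(w)|<2$, then restricting the integral to $B(w,\Im w/4)$ gives $\delta(w)^2\lesssim X(\Im w/|w|)^{\ap}$. The image of the vertical ray above $\xi'(t)$ therefore has length $O(X^{1/2}R^{-\ap/2})$ before it leaves $B(0,2)$. This length is at least $1$, so $X\gtrsim R^{\ap}$. Markov's inequality finishes the proof.
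\end{proof}

Call $w\in\cl\HH\setminus\{0\}$ \emph{relevant} if it lies on $\xi$, or if $w\in H_t$ and $\sin\arg f_t^{-1}(w)\ge1/2$ for some $t$. Call $(w,R)$ \emph{admissible} if $w$ is relevant and $R=|w|$, or if $(w,R)=(\xi(t),R_t)$ for some $t>0$. Put $c_0=\ap/8$.

\begin{lemma}\label{lem:dist}
Let $\dist(z_0,\partial D)\le\rho$. There is a random $K\ge1$ with $\EE K^2\lesssim1$ and the following property. If $(w,R)$ is admissible, $\lambda>0$, $K\lambda^{c_0}\le1$, and either $F(w)$ or $F(w+i\lambda R)$ lies in $B(z_0,\rho)$, then
\begin{equation}\label{eq:vertical}
 |F(w+i\lambda R)-F(w)|\le K\lambda^{c_0}\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $C_0$ be a large absolute constant. For $w=x+iy\in\HH$, put
\[
 Y(w)=\sup\{(R_t/y)^{2c_0}:|\xi(t)-x|\le2C_0y\},
\]
with $\sup\varnothing=0$. The probability that some such $t$ has $R_t\ge uy$ is $O(u^{-\ap/2})$. This follows from (K2) if $|x|\ge\sqrt u\,y$, and from Lemma~\ref{lem:return} and scaling otherwise. Hence $\EE Y(w)\lesssim1$, and
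\[
 K_1^2=1+\rho^{-2}\int_{F^{-1}(B(z_0,10\rho))}|F'|^2\,Y\,dA
\]
has expectation $O(1)$. Restricting the integral to $B(w',\Im w'/4)$ shows that
\begin{equation}\label{eq:shadow}
 \delta(w')\lesssim K_1\rho\,(\Im w'/R_t)^{c_0}
 \quad\text{if } F(w')\in B(z_0,3\rho)\text{ and }|\xi(t)-\Re w'|\le C_0\Im w'.
\end{equation}

Let $(w,R)$ be admissible, and let $w'$ lie vertically above $w$ with $F(w')\in B(z_0,3\rho)$. We claim that $\delta(w')\lesssim K_1\rho(\Im w'/R)^{c_0}$. For $w$ on the curve this is \eqref{eq:shadow}. For any other relevant $w$, the curve must come within $C_0\Im w'$ of $\Re w$ at some time $t$. Otherwise, at all times, Brownian motion from $w$ would exit through one side with probability $1-O(1/C_0)$. If $R_t\ge|w|/2$ we use \eqref{eq:shadow}. If not, then $\Im w'\gtrsim|w|$ and we use $\delta(w')\lesssim\rho$.

Now integrate $|F'(w')|=\delta(w')/\Im w'$ along the vertical segment, starting from the end whose image lies in $B(z_0,\rho)$. With $K=CK_1$, the image has length at most $K\lambda^{c_0}\rho\le\rho$ for as long as it stays in $B(z_0,3\rho)$. So it stays there throughout.
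\end{proof}

For fixed $\lambda$, the points $w+i\lambda R$ and $iR$ are at bounded hyperbolic distance. We will repeatedly combine this with \eqref{eq:koebe} and \eqref{eq:vertical}.

\begin{lemma}\label{lem:ends}
Almost surely, for $z_0\in\C$, we have $\gamma_F(t)\to z_0$ as $t\downarrow0$ if and only if $F(iy)\to z_0$ as $y\downarrow0$. In that case $\delta(iy)\to0$. The same holds at $\infty$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dist} in a large disc. Under either hypothesis, $F(iy)$ stays bounded as $y\to0$. Since bounded sets have finite area, $\delta(iy)\to0$. For fixed $\lambda$ it follows that $F(\xi(t)+i\lambda R_t)-F(iR_t)\to0$. Let $\lambda\to0$ in \eqref{eq:vertical}. The proof at $\infty$ is identical.
\end{proof}

\subsection{Reduction to endpoints with the cone condition}

Call $(D,a,b)$ \emph{tame} if both $a$ and $b$ satisfy the cone condition. A curve $\chi$ as in that condition has $\dist(\chi(u),\partial D)\asymp u$, with constants depending on $\chi$. By Koebe's theorem it is a hyperbolic quasi-geodesic in the parameter $\log u$, so it stays within bounded hyperbolic distance of $g$. At $a$ this gives $\delta(iu)\le C'(u/y)^{c'}\delta(iy)$ for $u\le y\le1$ and some $C',c'>0$, and similarly at $b$.

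In a tame domain, therefore, $g$ has finite length. We write $a,b$ also for its endpoints in $\C$. There is $M=M(D,a,b)\ge1$ such that
\begin{equation}\label{eq:tame}
 \text{every $z\in g$ is within arclength $M\dist(z,\partial D)$ of an end of $g$.}
\end{equation}
By Lemma~\ref{lem:ends}, $\gamma_F$ extends continuously to $[0,\infty]$.

\begin{lemma}\label{lem:reduce}
It suffices to prove Theorem~\ref{thm:cover}, and the finiteness of natural time in Theorem~\ref{thm:dim}, for tame domains.
\end{lemma}

\begin{proof}
If $a$ fails the cone condition, restart the curve at the first time $\tau$ with $|\xi(\tau)|=1/k$. Almost surely $\xi(\tau)\in\HH$. The image of a short radial segment going outward from $\xi(\tau)$ verifies the cone condition at the tip of $D_\tau$. If $b$ fails the condition, reverse the remaining curve and do the same. Removing such a segment preserves the cone condition at the opposite end.

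What is left is, conditionally, an SLE$_\kappa$ in a tame domain. As $k\to\infty$, these pieces contain any given compact subinterval of $J$. The statements in question are invariant under time reversal.
\end{proof}

\section{Crossing estimates}\label{sec:cross}

In this section and the next two, $(D,a,b)$ is tame. Points $x_1,\dots,x_n$ are \emph{separated} at scale $\rho$ if their mutual distances exceed $16\rho$. A \emph{visit} to $x$ begins when $\gamma_F$ is first in $\cl B(x,4\rho)$ after the end of the previous visit to $x$, if there was one. It ends when $\gamma_F$ next leaves $B(x,8\rho)$. Visits to separated points occupy disjoint time intervals. Let $V$ be their total number.

\begin{proposition}\label{prop:visits}
For any $n$ points separated at any scale, $\EE e^{V/2}\le e^{Cn+2M+3}$.
\end{proposition}

By scaling, take $\rho=100$. Let $U=\bigcup_jB(x_j,8\rho)$ and $\omega(z)=2^{-\dist(z,U)/40}$. Then $\int\omega\,dA\lesssim n$, and on $B(z,40)$ the function $\omega$ is within a factor $2$ of $\omega(z)$.

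A \emph{chain} in $D_t$ is a sequence of disjoint gates $\ell_1,\dots,\ell_m$ of diameter at most $1$, in which each $\ell_j$ separates the tip from $\ell_{j+1}$ and $\dist(\ell_j,\ell_{j+1})\ge1$. Its weight is $\sum_j\sup_{\ell_j}\omega$. Let $\Lambda_t$ be the supremum of the weights of chains in $D_t$; it is universally measurable, being a supremum over a Borel family. Every gate of $D$ of diameter at most $1$ meets $g$ within distance $1$ of $\partial D$. Hence \eqref{eq:tame} gives $\Lambda_0\le2M+2$.

For a constant $C_2$ to be chosen, define
\[
 \mathcal A_t=\int\omega\min(\Upsilon_t,1)\,dA,\qquad
 \Phi_t=1+\Lambda_t+C_2\mathcal A_t,\qquad \Phi_\infty=0 .
\]
Note that $\mathcal A_t$ is nonincreasing.

\begin{lemma}\label{lem:step}
One can choose $C_2$ so that the following holds. Let $\tau$ be a finite stopping time with $\Phi_\tau<\infty$, and put $z_0=\gamma_F(\tau)$ and $\omega_0=\omega(z_0)$. There is a stopping time $T>\tau$ such that $\gamma_F[\tau,T]\subset B(z_0,31)$ and $\Phi_T-\Phi_\tau\le2\omega_0$, and such that $\Phi_T-\Phi_\tau\le-\omega_0$ with conditional probability at least $0.99$.
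\end{lemma}

\begin{proof}
Restart the curve, so that $\tau=0$. By Lemma~\ref{lem:ends}, $F(iy)\to z_0$ and $\delta(iy)\to0$ as $y\to0$. For a small $\eps>0$, let
\begin{align*}
 y_*&=\inf\{y:\delta(iy)\ge\eps\text{ or }|F(iy)-z_0|\ge30\},\\
 T&=\inf\{t:R_t\ge y_*\text{ or }|\gamma_F(t)-F(iR_t)|\ge1/10\}.
\end{align*}
Say that the step \emph{fails} if $T<\infty$ and $|\gamma_F(T)-F(iR_T)|=1/10$.

Apply Lemma~\ref{lem:dist} in $B(z_0,100)$. Choose $K_0$ with $\PP\{K>K_0\}\le0.005$, and then $\lambda$ with $100K_0\lambda^{c_0}\le1/20$. On $\{K\le K_0\}$ we have $|\gamma_F(t)-F(iR_t)|\le1/20+C_\lambda\eps$ for $t\le T$. So for small $\eps$, failure has probability at most $0.005$.

\emph{A deterministic bound on $\Lambda_T$.} Suppose $T<\infty$, and let $p=F(iR_T)$. Fix in advance a gate as in Lemma~\ref{lem:gate}(a) for each dyadic height $2^k$. By (K2), $\xi$ almost surely misses the endpoints of their preimages. Let $\ell_*$ be the one with $C_12^k\le R_T<2C_1 2^k$. The curve first hits $\ell_*$ at a time $u\le T$, and $R_u\gtrsim R_T$. For small $\eps$, the definition of $T$ and \eqref{eq:koebe} give
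\[
 \ell_*\cup\gamma_F[u,T]\subset B(p,1/5).
\]

Let $\ell$ be a gate of $D_T$ whose closure misses $\cl B(p,1/5)$. By Lindel\"of's theorem, the closure of $F^{-1}(\ell)$ misses $\xi[u,T]$, so $\ell$ is a gate of $D_u$. In $D_u$ the tip can be joined to $b$ by a path that lies beyond $\ell_*$, and $\ell$ must meet this path. As $\ell$ misses $\ell_*$, it lies wholly beyond $\ell_*$. Thus $\ell$ is a gate of $D$ that the curve has not touched by time $T$. Every gate of $D_T$ beyond $\ell$ is then also a gate of $D$.

In a chain of $D_T$, the closure of one of the first two gates misses $\cl B(p,1/5)$. So the chain is a chain of $D$ beyond $\ell_*$, except possibly for a first gate of weight at most $2\omega_0$. If $\Lambda_*$ is the supremum of the weights of chains of $D$ beyond $\ell_*$, we obtain
\begin{equation}\label{eq:push}
 \Lambda_T\le\Lambda_*+2\omega_0\le\Lambda_0+2\omega_0 .
\end{equation}
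Hence $\Phi_T-\Phi_0\le2\omega_0$ always. For the decrease there are three cases, and the case is known at time $0$.

\emph{Case 1: $y_*=\infty$.} Unless the step fails, $T=\infty$ and $\Phi_T-\Phi_0\le-1$.

\emph{Case 2: $|F(iy_*)-z_0|=30$.} For $1\le j\le7$, let $y_j$ be the first height with $|F(iy_j)-z_0|=4j$, and let $k_j$ be the gate that Lemma~\ref{lem:gate}(a) gives at $y_j$. Since $|F'(iy)|\le\eps/y$ for $y\le y_*$, the ratios $y_{j+1}/y_j$ and $y_*/y_7$ are at least $e^{2/\eps}$. If $\eps$ is small and the step does not fail, then $k_1,\dots,k_7$ form a chain that precedes $\ell_*$, with consecutive distances greater than $3$.

A gate of diameter at most $1$ cannot be within distance $1$ of both $k_6$ and $k_7$. So any chain beyond $\ell_*$ can be prefixed with $k_1,\dots,k_6$ or with $k_1,\dots,k_7$. This gives $\Lambda_0\ge\Lambda_*+3\omega_0$, and \eqref{eq:push} gives $\Lambda_T\le\Lambda_0-\omega_0$.

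\emph{Case 3: $\delta(iy_*)=\eps$.} Let $T'$ be the first time with $R_{T'}=y_*$. The average of $1-\Upsilon_{T'}(F(w))/\delta(w)$ over $w\in B(2iy_*,y_*/2)$ is almost surely positive. Its law depends on neither $F$ nor $y_*$, so it exceeds a constant $c>0$ with probability at least $0.995$. On that disc, $\delta\asymp\eps$. If the step does not fail, then $T=T'$ and $\mathcal A_0-\mathcal A_T\gtrsim\eps^3\omega_0$. Choose $C_2$ so that this decrease, multiplied by $C_2$, is at least $3\omega_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:visits}]
Iterate Lemma~\ref{lem:step} to obtain times $0=T_0<T_1<\cdots$, stopping when $T_k=\infty$. For $0\le x\le1$, convexity gives $0.99e^{-x/2}+0.01e^{5x/2}\le1$. Therefore
\[
 \exp\Bigl(\Phi_{T_k}+\tfrac12\sum_{j<k}\omega(\gamma_F(T_j))\Bigr)
\]
is a supermartingale, and $\EE\exp(\frac12\sum_j\omega(\gamma_F(T_j)))\le e^{\Phi_0}$. Since $\omega$ is bounded below on the curve, the iteration terminates.

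A completed visit has diameter at least $400$, so it contains some $T_j$ in its interior, and there $\omega(\gamma_F(T_j))=1$. Hence $V\le n+\sum_j\omega(\gamma_F(T_j))$. Finally, $\Phi_0\le2M+3+Cn$.
\end{proof}

\section{Occupation estimates}\label{sec:occ}

Take $\rho=1$. For a disc $B=B(x,1)$, put $\Psi_t=c_*\int_BG_t\,dA$ and $N_t=\mu_t(B)+\Psi_t$. The potential $\Psi_t$ may be large when the curve is forced through a long narrow channel. We show that nevertheless it increases little between visits, and that $N$ fluctuates little during visits.

\begin{lemma}\label{lem:potential}
\begin{enumerate}[label=\rm(\alph*)]
\item If $\gamma_F[t,t']$ avoids $B(x,2)$, then $\Psi_{t'}\le\Psi_t+C$.
\item We always have $\Psi_0\lesssim_M1$. If $\dist(x,\{a,b\})>4M+2$, then $\Psi_0\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $\min(\ap,1)\ge2-d$.

(a) Let $\Delta=B(x,2)$ and $z\in B\cap D_{t'}$. If $\dist(z,\partial D_{t'})\ge1/2$, then $G_{t'}(z)\lesssim1$. Otherwise $\dist(z,\partial D_t)<1/2$ as well, and by Koebe's theorem the Green function of $D_t$ with pole $z$ is $O(1)$ outside $\Delta$. The quantity $\log(\Upsilon_t/\Upsilon_{t'})$ is the expected value of this Green function at the Brownian exit point of $D_{t'}$, so it is $O(h_t(z))$. Together with Lemma~\ref{lem:gate}(c), this gives
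\[
 G_{t'}\le G_t+C(h_t/\Upsilon_t)^{2-d}+C\quad\text{on }B\cap D_{t'} .
\]
Integrate, using Lemma~\ref{lem:gate}(d).

(b) If $\dist(x',\{a,b\})>(4M+2)r$, then $B(x',2r)$ contains no gate, by \eqref{eq:tame}. Parts (b) and (d) of Lemma~\ref{lem:gate} then give $\int_{B(x',r)}G_0\,dA\lesssim r^d$. In general, cover $B\setminus\{a,b\}$ by such discs, using $O_M(1)$ of each dyadic radius.
\end{proof}

\begin{lemma}\label{lem:bmo}
There is $c>0$ such that $\EE[e^{c(N_{\tau'}-N_\tau)}\mid\F_\tau]\le2$ for all stopping times $\tau\le\tau'\le\infty$.
\end{lemma}

\begin{proof}
Fix $p\in(0,\ap)$ with $pd/2+2-d\le\ap$. It\^o's formula gives $dG_t=\ap G_t\,\Re Z_t\,|Z_t|^{-2}\,dW_t$. It also shows that $S_t^p$ has drift
\[
 \tfrac{\kappa p}{2}\,S_t^p|Z_t|^{-2}\bigl((p-\ap)\cos^2\theta_t-\sin^2\theta_t\bigr)\le-c\,S_t^p|Z_t|^{-2}.
\]
Since $0\le S_t\le1$, the process $Q_t=\int_{B\cap D_t}S_t^p|Z_t|^{-2}\,dA$ satisfies
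\begin{equation}\label{eq:Q}
 \EE\Bigl[\int_\tau^\infty Q_t\,dt\Bigm|\F_\tau\Bigr]\lesssim1 .
\end{equation}

Let $B_k=\{z\in B\cap D_t:2^k\le|Z_t(z)|<2^{k+1}\}$. The measure $\Upsilon_t^{-2}dA$ is hyperbolic area, so $\int_{B_k}S_t^2\Upsilon_t^{-2}\,dA\le\pi\log2$. H\"older's inequality and the choice of $p$ give
\[
 \int_{B_k}G_t\,dA\lesssim\Bigl(\int_{B_k}S_t^p\,dA\Bigr)^{d/2}\lesssim\min(1,4^kQ_t)^{d/2}.
\]
Because $d>1$, summing over $k$ yields
\begin{equation}\label{eq:carleson}
 \int_{B\cap D_t}\frac{G_t}{|Z_t|}\,dA\lesssim\sum_{k\in\Z}2^{-k}\min(1,4^kQ_t)^{d/2}\lesssim Q_t^{1/2}.
\end{equation}

We next identify the bracket of $N$, which is a continuous martingale by (K4). Stop each $G_t(z)$ when $\Upsilon_t(z)\le\eps$, multiply by $c_*$, and integrate over $B$. By stochastic Fubini, \eqref{eq:Q} and \eqref{eq:carleson}, the resulting martingales converge in $L^2$, as $\eps\to0$, to a continuous martingale $N'$ with $N_0'=N_0$ and $d\langle N'\rangle_t\lesssim Q_t\,dt$.

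The points already stopped contribute an increasing process, and the contribution of the others converges to $\Psi_t$. Hence $N'-\Psi$ is increasing. So $N-N'$ is a continuous martingale of finite variation, and $N=N'$. By \eqref{eq:Q}, the BMO norm of $N$ is $O(1)$. The lemma is now the John--Nirenberg inequality \cite[Chapter~2]{Kaz}.
\end{proof}

\begin{proposition}\label{prop:occ}
For each $A\ge1$ there is $C_A$ such that, for any $n\ge n_0(M)$ points separated at any scale $\rho$,
\[
 \PP\Bigl\{V+\rho^{-d}\sum_j\mu(B(x_j,\rho))>C_An\Bigr\}\le e^{-An}.
\]
\end{proposition}

\begin{proof}
List all visits in chronological order. Let $X_k$ be the increment, during the $k$th visit, of the martingale $N$ attached to the point being visited. The occupation of $B(x_j,1)$ grows only during visits to $x_j$. We telescope its potential, using Lemma~\ref{lem:potential}(a) between visits and Lemma~\ref{lem:potential}(b) at time $0$. Only $O_M(1)$ of the points are near $a$ or $b$, so for $n\ge n_0(M)$,
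\[
 \sum_j\mu(B(x_j,1))\le Cn+CV+\sum_{k\le V}X_k .
\]
By Lemma~\ref{lem:bmo}, $\exp\sum_{k\le m\wedge V}(cX_k-\log2)$ is a supermartingale in $m$. Thus $c\sum_kX_k\le V\log2+An+1$ outside an event of probability $e^{-An-1}$. Proposition~\ref{prop:visits} bounds $V$.
\end{proof}

\section{Lower bounds for natural time}\label{sec:lower}

Call a time $t$ \emph{$(\rho,\eps)$-ready} if, for some $y>0$,
\[
 F_t(y\D_+)\subset\cl B(\gamma_F(t),\rho)\quad\text{and}\quad y|F_t'(iy/2)|\ge\eps\rho .
\]
Ready times are needed only in Section~\ref{sec:sharp}. A subarc is \emph{$\eps$-good} at scale $\rho$ if it has duration at least $\eps\rho^d$ and contains a $(\rho,\eps)$-ready time. A point $x$ is \emph{$\eps$-good} if every subarc in $B(x,2\rho)$ of diameter at least $\rho$ is $\eps$-good.

\begin{proposition}\label{prop:good}
For each $A\ge1$ there is $\eps_A>0$ such that, among any $n\ge n_0(M)$ points separated at any scale, at least half are $\eps_A$-good with probability at least $1-e^{-An}$.
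\end{proposition}

The obstacle is that the past can force the curve through a thin channel, which it then crosses quickly. We exclude this one visit at a time. Take $\rho=1$, and say that $x$ is \emph{$(r,\eps)$-open} at time $t$ if no $z\in B(x,r)\cap D_t$ has both $S_t(z)\ge1/2$ and $\Upsilon_t(z)\le\eps$.

\begin{lemma}\label{lem:visit}
Given $2\le r'<r\le3$ and $\eps,p\in(0,1)$, there is $\eps'\in(0,\eps)$, depending only on these numbers and $\kappa$, with the following property. Let $\dist(x,\{a,b\})>9$, and let a visit to $x$ begin at time $\sigma$. Suppose that $x$ was $(r,\eps)$-open at the end of the previous visit, or at time $0$ if there was none. Then, with probability at least $1-p$ given $\F_\sigma$:
\begin{enumerate}[label=\rm(\alph*)]
\item every subarc of this visit that lies in $B(x,2)$ and has diameter at least $1$ is $\eps'$-good;
\item $x$ is $(r',\eps')$-open at the end of this visit.
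\end{enumerate}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $r,r',\eps,p$. Between visits the curve stays at distance at least $1$ from $B(x,r)$. By Lemma~\ref{lem:gate}(c) and the Beurling estimate, there is $\eps_1>0$ such that no $z\in B(x,r)$ has $S_\sigma(z)=1$ and $\Upsilon_\sigma(z)\le\eps_1$. After restarting at $\sigma$, this reads
\begin{equation}\label{eq:open}
 F(iy)\in B(x,r)\ \Longrightarrow\ \delta(iy)>\eps_1 .
\end{equation}

\emph{Step 1: only boundedly many scales matter.} Apply Lemma~\ref{lem:dist} in $B(x,9)$, and work on an event $\{K\le K_0\}$ of probability at least $1-p/2$. Choose $\lambda$ with $9K_0\lambda^{c_0}\le(r-r')/10$.

Let $w$ be relevant, with $F(w)\in B(x,r')$. By \eqref{eq:vertical} and \eqref{eq:koebe},
\[
 |F(i|w|)-F(w)|\le(r-r')/10+C\delta(i|w|),\qquad \delta(i|w|)\lesssim1 .
\]
With \eqref{eq:open}, this forces $\delta(i|w|)\asymp1$. It also gives $|F(i|w|)-x|\lesssim1$. So $2^k\le|w|<2^{k+1}$ for some $k$ in a set
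\[
 \mathcal K=\{k\in\Z:\ C^{-1}\le\delta(i2^k)\le C,\ |F(i2^k)-x|\le C\}.
\]
This set is determined at time $\sigma$. The images of the discs $B(i2^k,2^k/4)$, $k\in\mathcal K$, are disjoint, lie in a bounded region, and have area bounded below. Hence $\#\mathcal K\lesssim1$. For $k\in\mathcal K$, we have $|F'|\asymp2^{-k}$ on $2^kE$ for each fixed compact $E\subset\HH$.

Applying \eqref{eq:vertical} to two nearby points also gives $\lambda'\in(0,1)$ with this property: for relevant $w,w'$ whose images lie in $B(x,9)$,
\begin{equation}\label{eq:equi}
 |w-w'|\le\lambda'|w|\ \Longrightarrow\ |F(w)-F(w')|<1/2 .
\end{equation}

\emph{Step 2: two properties of $\xi$ at unit scale.} Almost surely there is a random $c'>0$ such that:
\begin{enumerate}[label=(\Roman*)]
\item every subarc of $\xi$ in $\cl B(0,4)$ of diameter at least $\lambda'$ contains a subarc in $\{\Im w\ge c'\}$ of Minkowski content at least $c'$;
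\item if $w=f_t(\zeta)$, $|w|\le2$, $\sin\arg\zeta\ge1/2$ and $|w-\xi(t)|>\lambda'$, then $\Im\zeta\,|f_t'(\zeta)|\ge c'$.
\end{enumerate}
For (I), transience and uniform continuity show that each such subarc contains one of finitely many time intervals, and we apply (K3) to these.

For (II), note that for large $t$ the future curve avoids a large disc about $0$. That disc then contains no gate of $H_t$, so by Lemma~\ref{lem:gate}(b) there is no such $w$. For bounded $t$, the continuity in (K1) confines $\zeta$ to a compact subset of $\HH$, which gives the bound.

By scaling and a union bound over $\mathcal K$, there is a deterministic $c'$ such that (I) and (II) hold at all scales $2^k$, $k\in\mathcal K$, with probability at least $1-p/4$.

The continuity in (K1) gives one more property. For fixed $c''>0$, there is $y>0$ such that $f_t(y\D_+)\subset B(\xi(t),c'')$, with $y|f_t'(iy/2)|$ bounded below, for all $t$ with $|\xi(t)|\le4$. We take $c''$ small compared with $c'$. Outside a further event of probability $p/4$, this holds with a deterministic lower bound at all the scales in $\mathcal K$.

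\emph{Step 3: conclusion.} Consider a subarc as in (a), starting at $F(w)$, and let $k$ be the scale of $w$. By \eqref{eq:equi}, its preimage leaves $B(w,\lambda'|w|)$. By (I), the preimage contains a subarc of content at least $c'2^{kd}$ at height at least $c'2^k$, where $|F'|\asymp2^{-k}$. So the duration is bounded below. The last property in Step~2 shows that the times of this smaller subarc are $(1,\eps')$-ready for a constant $\eps'$.

For (b), let $t$ be the end of the visit, and let $z=F(w)\in B(x,r')$ have $S_t(z)\ge1/2$. Since $|z-\gamma_F(t)|\ge5$, \eqref{eq:equi} gives $|w-\xi(t)|>\lambda'|w|$. By (II), half the conformal radius of $H_t$ at $w$ is at least $c'2^k$. In particular $\Im w\ge c'2^k$, so $|F'(w)|\asymp2^{-k}$ and $\Upsilon_t(z)\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
By Proposition~\ref{prop:visits} there is an integer $m$, depending only on $A$ and $\kappa$, such that $V\le mn/8$ outside an event of probability $e^{-An}/2$. On $\{V\le mn/8\}$, at most $n/8$ points have more than $m$ visits.

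A point with $S_0\ge1/2$ is within bounded hyperbolic distance of $g$. So by \eqref{eq:tame}, all but $O_M(1)\le n/8$ of the points are $(3,1/2)$-open at time $0$ and at distance more than $9$ from $a$ and $b$. We consider only these.

Put $r_k=3-k/m$ and $\eps_0=1/2$. Fix $p>0$, and obtain $\eps_k$ from Lemma~\ref{lem:visit} with data $(r_{k-1},r_k,\eps_{k-1},p)$. Say that the $k$th visit to a point, $k\le m$, \emph{fails} if the hypothesis of that lemma holds but its conclusion does not. A point with at most $m$ visits, none of which fails, is $\eps_m$-good.

If fewer than half the points are $\eps_m$-good and $V\le mn/8$, then at least $n/4$ visits fail. There are at most $mn$ visits that can fail. They occur one after another, and each fails with conditional probability at most $p$. The probability of $n/4$ failures is therefore at most $2^{mn}p^{n/4}$, which is less than $e^{-An}/2$ for small $p$.
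\end{proof}

\section{Proofs of the covering and dimension theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
By Lemma~\ref{lem:reduce}, we may assume that the domain is tame. The curve is then bounded, and its total duration is finite by (K4) and Lemma~\ref{lem:potential}(b).

For dyadic $\rho$, consider the grid of closed squares of side $\rho$. The number of connected families of $n$ squares that meet a fixed bounded set is $O(\rho^{-2}e^{Cn})$. The centres of a family fall into $17^2$ residue classes, each separated at scale $\rho$. Apply Proposition~\ref{prop:occ} to each class, padded to $n$ points, and Proposition~\ref{prop:good} to the largest class.

Take $A$ to be a large absolute constant. The failure probabilities are then summable over all families with $n\ge\log(1/\rho)$ and all dyadic $\rho$. So almost surely, for all small $\rho$, every connected family of $n\ge\log(1/\rho)$ squares that meets the curve satisfies:
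\begin{enumerate}[label=(P\arabic*)]
\item its centres receive $O(n)$ visits in total;
\item the curve spends natural time $O(n\rho^d)$ in its union;
\item at least $cn$ of its centres are separated and $\eps_A$-good.
\end{enumerate}
These constants depend only on $\kappa$.

(i) Take $\rho\asymp r$, and let $n\asymp\Nc(\gamma(I'),r)$ be the number of squares that meet $\gamma(I')$. Enlarging the family if necessary, (P2) gives $|I'|\lesssim(n+L)\rho^d$. If $n\ge\log(1/\rho)$, then for each centre $x$ in (P3), the arc $\gamma(I')$ contains a subarc in $B(x,2\rho)$ of diameter at least $\rho$. These subarcs are disjoint and good, so $|I'|\gtrsim n\rho^d$.

(ii) Choose $\rho\asymp rL^{-1/2}$ so that the number of squares meeting $B(z,2r)$ lies between $\log(1/\rho)$ and $CL$. Consider the components of $\gamma^{-1}(B(z,2r))$ that meet $\gamma^{-1}(\cl B(z,r))$. By (P2), their total length is $O(L\rho^d)=O(r^dL^{1-d/2})$.

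For small $r$, each of them crosses the annulus between the two discs, and so contains at least $cr/\rho$ visits to centres of these squares. By (P1) there are $O(L\rho/r)=O(L^{1/2})$ components. Cutting them into pieces of length at most $r^dL^{(1-d)/2}$ produces $O(L^{1/2})$ intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meas}]
Hausdorff measures are continuous along increasing unions of arbitrary sets. So we may assume that $A$ lies in a compact interval $I\subset J$.

Let $I'\subset I$ have small length $t$. Put $L=\log(1/t)$ and $r=(t/L)^{1/d}$. By Theorem~\ref{thm:cover}(i), $\gamma(I')$ is covered by $O(L)$ sets of diameter $r$. Being connected, it is also covered by one set of diameter $O(Lr)$. With the gauge $\phi_{ds,-\alpha(s)}$, the cheaper of these covers costs
\[
 O\bigl(L^{-\alpha(s)}\min\{Lr^{ds},(Lr)^{ds}\}\bigr)=O(t^s).
\]
Summing over a cover of $A$ proves the first inequality.

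By Theorem~\ref{thm:cover}(ii), the preimage in $I$ of a set of small diameter $r$ has a cover whose $s$-dimensional cost is $O(L^{1/2}(r^dL^{(1-d)/2})^s)=O(r^{ds}L^{\beta(s)})$, where now $L=\log(1/r)$. Summing over a cover of $\gamma(A)$ proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Finiteness of natural time was shown in the proof of Theorem~\ref{thm:cover}. Let $I\subset J$ be a compact interval. The set $I\cap\gamma^{-1}(\partial D)$ is compact and has measure zero. Cover it by finitely many relatively open intervals of total length at most $\eps$. By Theorem~\ref{thm:cover}(i), their image has upper Minkowski content $O(\eps)$. By (K3), the image of the rest of $I$ has content between $|I|-\eps$ and $|I|$. Letting $\eps\to0$ gives $\Cont_d(\gamma(I))=|I|$.

The Hausdorff dimension identity follows from Theorem~\ref{thm:meas}. For $A\subset I$ and small $r$, Theorem~\ref{thm:cover} gives
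\[
 \Nc(\gamma(A),r)\lesssim L\,\Nc(A,r^d),\qquad \Nc(A,r^d)\lesssim L^{1/2}\Nc(\gamma(A),r),
\]
which proves both box dimension identities. The packing dimension of a set is the infimum of $\sup_j\overline{\dim}_{\rm B}E_j$ over its countable covers by bounded sets $E_j$. Pushing such covers forward and pulling them back on compact intervals proves the remaining identity.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Fix $s\in(0,1)$ and $q\in(ds,d)$. In the next two subsections, constants may depend on $s$ and $q$. Every time interval contains a subarc lying in the interior of the domain. On such a subarc, a conformal map and the associated change of natural time are bi-Lipschitz. It therefore suffices to prove Theorem~\ref{thm:sharp} when $D$ is the unit disc.

\subsection{Steering the curve}

A \emph{route} is a simple polygonal path $x_0,\dots,x_m$, with segments $e_j=[x_j,x_{j+1}]$ of lengths $r_j$, such that:
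\begin{itemize}
\item consecutive lengths have ratio in $[1/2,2]$, and consecutive segments meet at an angle of at least $\pi/3$;
\item nonadjacent segments satisfy $\dist(e_j,e_k)\ge\max(r_j,r_k)/4$.
\end{itemize}
The curve is \emph{aligned} with $e_j$ at time $t$ if, for some $y>0$,
\[
 F_t(y\D_+)\subset\cl B(x_j,r_j/100),\qquad F_t^{-1}(x_j)\in\cl B(iy/4,y/8),
\]
and $D_t$ contains the $c_1r_j$-neighbourhood of $e_j$ and the $r_k/10$-neighbourhoods of all $e_k$ with $k>j$. Here $c_1$ is a small absolute constant, fixed in the next proof.

\begin{lemma}\label{lem:steer}
There is $p>0$ with the following property. Suppose that the curve is aligned with $e_j$ at a stopping time, where $j<m-1$. With conditional probability at least $p$, it stays within $r_j/50$ of $e_j$ until a later stopping time at which it is aligned with $e_{j+1}$.

On this event, moreover, it traces in between a \emph{marked} subarc of duration exactly $cr_j^d$. This subarc lies within $r_j/4$ of the midpoint of $e_j$, and spends natural time at most $Cr_j^{d-q}r^q$ in any disc of radius $r$.
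\end{lemma}

\begin{proof}
Normalize so that $x_j=0$, $x_{j+1}=1$ and $y=1$, and write $F$ for the current map. Its image contains the $c_1$-neighbourhood of $[0,1]$ and the disc $B(1,1/20)$. The maps with these properties that satisfy the two displayed conditions form a compact family under locally uniform convergence. It is enough to prove the lemma for all maps in a neighbourhood of a given $F$, and then take a finite subcover.

Let $\lambda$ be a small absolute constant. Let $\chi$ go straight from $0$ to a nearest point of $F^{-1}([0,1-\lambda])$, and then follow that arc to $F^{-1}(1-\lambda)$. This is a simple curve, and its straight part lies in $\{|w|\le1/2\}$. Parametrize $\chi$ by capacity on $[0,T]$, and let $f_\chi$ be its map at time $T$, normalized like $f_T$.

Within $B(1-\lambda,1/40)$, the image of $F\circ f_\chi$ is the disc minus a radius. Take a square root at the tip, reflect, and apply Koebe's theorem. For small $\lambda$ we find that, after a dilation of $\HH$, the preimage of $1$ is within $1/16$ of $i/4$, and $\cl{\D_+}$ is mapped into $B(1,30\lambda)$.

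By the support theorem \cite{TY}, $\xi$ is arbitrarily close to $\chi$, uniformly on $[0,T]$, with positive probability. Since $\chi$ is simple, the sets $\R\cup\xi[0,T]$ are uniformly locally connected along any sequence of curves converging to $\chi$. Hence $f_T\to f_\chi$ uniformly on compact subsets of $\cl\HH$ \cite[Corollary~2.4]{Pom}. So if $\xi$ is close to $\chi$ and $\tilde F$ is close to $F$, the two displayed conditions hold for $\tilde F\circ f_T$ and $e_{j+1}$.

The curve $\xi[0,T]$ lies in the union of $\{|w|\le3/4\}$ and a fixed compact subset of $\HH$. Thus $\tilde F(\xi[0,T])$ lies in the union of $\cl B(0,1/100)$ and an arbitrarily thin neighbourhood of $[0,1-\lambda]$. It misses the required neighbourhoods of the later segments, provided $c_1$ is a small multiple of $\lambda$. The union of these neighbourhoods is connected and contains $1$, so it is not swallowed.

Finally, the curve crosses the middle third of $[0,1]$ in a region where $\tilde F$ has bounded distortion. This crossing has positive duration. Theorem~\ref{thm:cover}(ii) for $\HH$ gives it an occupation bound of exponent $q$, with an almost surely finite constant. Shrinking the event makes both constants deterministic.
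\end{proof}

Put $\vartheta=(1-s)/2$. For dyadic $\rho$, write $L=\log(1/\rho)$. A \emph{pattern} at scale $\rho$ is a route with the following properties. Its first segment has length between $\rho$ and $2\rho$, and its diameter is at most $L^{O(1)}\rho$. It remains a route when preceded, from a suitable direction, by collinear segments of lengths $2^k\rho,\dots,2\rho,\rho$. We say that the curve \emph{follows} the pattern if the event of Lemma~\ref{lem:steer} occurs successively for all its segments except the last.

\begin{lemma}\label{lem:windows}
There is $\vartheta'>0$ with the following property. For each small dyadic $\rho$, fix a pattern with at most $\vartheta'L$ segments. Almost surely, for all small $\rho$, every natural time interval of length $\rho^{d-\vartheta}$ contains a subarc that follows a congruent copy of the pattern.
\end{lemma}

\begin{proof}
Let $r\asymp\rho^{1-\vartheta'}$ be dyadic, and let $\eps=\eps_A$ be as in (P3). In the unit disc, the $(r,\eps)$-ready times form a closed adapted set, by (K1). Start a \emph{trial} at the first ready time, and end it when the curve has moved distance $2r$. Start the next trial at the next ready time, and so on.

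At the start $t$ of a trial, dilate $\HH$ so that $y=1$ in the definition of readiness. Up to translation and scaling, the maps $F_t$ again range over a compact family. Choose $r_0=2^k\rho$ comparable to a small fixed multiple of $r$. By Koebe's theorem, within distance $10r_0$ of $F_t(i/2)$, the domain $D_t$ has no boundary and the arc $F_t([0,i/2])$ is nearly straight.

Place a route that starts at distance $\lambda r_0$ directly ahead of the end of this arc, continues straight on with segments of lengths $r_0,r_0/2,\dots,\rho$, and finishes with the pattern. The proof of Lemma~\ref{lem:steer}, with $\chi=[0,i/2]$, shows that the curve becomes aligned with the first segment with probability bounded below, without leaving $\cl B(\gamma_F(t),r)$.

The route has at most $3\vartheta'L$ segments. By Lemma~\ref{lem:steer}, the curve follows it during the trial with conditional probability at least $cp^{3\vartheta'L}$. This is at least $\rho^{\vartheta/4}$ when $\vartheta'$ is small.

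By Theorem~\ref{thm:cover}(i), a completed trial has duration at least $r^{d+1}$. So there are eventually fewer than $\rho^{-4}$ trials. The probability of $\rho^{-\vartheta/2}$ consecutive unsuccessful trials among the first $\rho^{-4}$ is at most $\rho^{-4}\exp(-\rho^{-\vartheta/4})$, which is summable.

By (P2), an interval of length $\rho^{d-\vartheta}$ has an image that meets at least $c\rho^{-\vartheta+d\vartheta'}$ squares of side $r$. By (P3), it contains a comparable number of ready times whose positions are more than $10r$ apart. These belong to different trials. For small $\vartheta'$, the interval therefore contains more than $\rho^{-\vartheta/2}$ consecutive complete trials, and one of them succeeds.
\end{proof}

\subsection{Construction of the extremal sets}

The next lemma is a Cantor construction of mass transference type.

\begin{lemma}\label{lem:cantor}
Let $I$ be a nondegenerate compact interval, let $f:I\to\R^k$ be continuous, and let $\phi$ be one of the gauges $\phi_{u,v}$ with $u>0$. Suppose that
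\[
 m(r):=\sup_x|f^{-1}(\cl B(x,r))|=o(\phi(r))\qquad(r\to0).
\]
Suppose that along a sequence of scales there are $\tau,\lambda\to0$ and integers $n\to\infty$, with $n\,m(\lambda)\to0$, for which the following holds. Every subinterval of length $\tau$ has an image of diameter at most $\lambda$, and contains a \emph{cluster} $E$: a finite union of nondegenerate compact intervals with
\begin{equation}\label{eq:cluster}
 |E\cap f^{-1}(\cl B(x,r))|\le n\,\phi(r)\,|E|\qquad\text{for all }x,r .
\end{equation}
Then there is a compact $A\subset I$, with $f(A)$ of positive $\phi$-Hausdorff measure, that is covered by $n$ clusters at infinitely many of these scales.
\end{lemma}

\begin{proof}
We construct probability measures $\nu_j$ with bounded densities, supported on decreasing finite unions $A_j$ of intervals. Start with the uniform measure on $I$, and put
\[
 K_j=\sup_{x,r}f_*\nu_j(\cl B(x,r))/\phi(r).
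\]

Given $\nu_j$, go far along the sequence of scales. Dyadic cubes of side comparable to $\lambda$ then have $f_*\nu_j$-mass less than $1/n$. Order them so that the subcubes of each larger dyadic cube are consecutive. Select the $n$ cubes at which the cumulative mass reaches $1/n,2/n,\dots,1$. For every larger dyadic cube $Q$, the number of selected cubes in $Q$ is within $1$ of $nf_*\nu_j(Q)$.

For each selected cube, choose an interval of length $\tau$ in $A_j$ whose image meets the cube, and a cluster in this interval. Let $A_{j+1}$ be the union of these clusters, and let $\nu_{j+1}$ be the average of their uniform probability measures.

We bound the $f_*\nu_{j+1}$-mass of a ball of radius $r$. Fix $\bar r$, depending on $\nu_j$ only, such that $\|d\nu_j/dt\|_\infty m(r)\le\phi(r)$ for $r\le\bar r$.
\begin{itemize}
\item If $r\le\lambda$, the ball meets the images of $O(1)$ clusters. By \eqref{eq:cluster}, its mass is $O(\phi(r))$.
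\item If $\lambda\le r\le\bar r$, its mass is $O(\phi(r)+1/n)$. This is $O(\phi(r))$, because \eqref{eq:cluster} forces $1/n\le\phi(r)$ for $r\ge\lambda$.
\item If $r\ge\bar r$, its mass is at most $(K_j+2^{-j})\phi(r)$ once the scale is small enough, because $f_*\nu_{j+1}$ tends weakly to $f_*\nu_j$ along the sequence.
\end{itemize}
Thus $K_{j+1}\le\max(C,K_j+2^{-j})$, and the $K_j$ are bounded. A weak limit of the $\nu_j$ is supported on $A=\bigcap_jA_j$. The mass distribution principle applies to its image under $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We use Lemma~\ref{lem:cantor} with $\tau=\rho^{d-\vartheta}$. Lemma~\ref{lem:windows} supplies the clusters.

\emph{The set $A_1$: fast straight passages.} The pattern consists of $N+1\asymp L$ collinear segments of length $\rho$. Let $E$ be the union of the natural time intervals of the $N$ marked subarcs. The curve meets $O(L)$ squares of side $\rho$ while following the pattern. By (P2), $E$ therefore has diameter $O(L\rho^d)$.

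The proportion of $E$ that is mapped into a disc of radius $r$ is
\[
 O\bigl(L^{-1}(r/\rho)^q\bigr)\ \text{ if }r\le\rho,\qquad
 O\bigl(\min\{1,r/(L\rho)\}\bigr)\ \text{ if }r\ge\rho .
\]
Take $f=\gamma$, $\phi=\phi_{ds,-\alpha(s)}$ and $n=\lceil C(L\rho^d)^{-s}\rceil$. Then \eqref{eq:cluster} holds for $r\le\rho$ because $q>ds$ and $\alpha(s)\le1-s$. For $r=u\rho$ with $1\le u\le L$, it reduces to $L^{s-1}u^{1-ds}\lesssim L^{-\alpha(s)}$, which holds by the definition of $\alpha(s)$. For larger $r$ it follows by monotonicity.

Take $\lambda=\rho^{1-\vartheta}$. The other hypotheses follow from Theorem~\ref{thm:cover} and $\vartheta<1-s$. We obtain $A_1$ with $\Hm^{ds,-\alpha(s)}(\gamma(A_1))>0$ and $\Hm^s(A_1)\lesssim\liminf n(L\rho^d)^s<\infty$.

\emph{The set $A_2$: many returns to one disc.} Let $N\asymp L^{1/2}$. Let $v(j)$ be the exponent of $2$ in $j$, and put $k_j=N\lceil10(1+v(j))/s\rceil$. Form a comb in $\Z^2$, starting at $0$. For $j=1,\dots,N$, take $k_j$ steps right, one step up, $k_j$ steps left and one step up. Map its vertices by
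\[
 \zeta\mapsto10N\rho\exp(\zeta/(10N)).
\]
The image lies in a sector of angle $1/5$ in the closed upper half-plane, and can be approached from below. It is a pattern. Since $\sum_{j\le N}v(j)\le N$, it has $O(N^2)$ segments, which is at most $\vartheta'L$ if $N/L^{1/2}$ is small.

Let $E_j$ be the union of the time intervals marked on the first $N$ segments of the $j$th tooth, and let $E=\bigcup_jE_j$. By rotational symmetry, the $E_j$ have a common measure $\ell\asymp N\rho^d$. The image $\gamma(E)$ has diameter $O(N\rho)$.

The last $N$ outward segments of the $j$th tooth have length at least $\rho e^{v(j)/s}$. Their marked subarcs separate $E_j$ from $E_{j+1}$ by a time gap of at least $c\,2^{v(j)/s}\ell$. An interval $I'$ that meets $k\ge2$ of the sets $E_j$ contains a gap with $2^{v(j)}\ge k/4$, so $|I'|\gtrsim k^{1/s}\ell$. An interval that meets only one of them has $|E\cap I'|\le\min(|I'|,\ell)$. In both cases,
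\[
 \frac{|E\cap I'|}{|E|}\lesssim\frac{|I'|^s}{N\ell^s}.
\]
Apply Lemma~\ref{lem:cantor} to the identity map, with $\phi(r)=r^s$, $\lambda=\tau$ and $n=\lceil C/(N\ell^s)\rceil$. We obtain $A_2$ with $\Hm^s(A_2)>0$. Since
\[
 \phi_{ds,\beta(s)}(N\rho)\asymp\rho^{ds}N^{ds+2\beta(s)}=\rho^{ds}N^{1+s}\asymp N\ell^s,
\]
we also have $\Hm^{ds,\beta(s)}(\gamma(A_2))<\infty$.

Theorem~\ref{thm:meas} now shows that all four measures are positive and finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sssi}]
Let $\eta$ be the sssi curve. Given $\eta$ on $(-\infty,0]$, its future is chordal SLE$_\kappa$ in the remaining domain \cite{ZhanHolder}. By stationarity, the same is true after each time $-k$. Both $\eta$ and the naturally parametrized chordal curve are parametrized by Minkowski content, so their clocks agree. Apply the theorems on $(-k,\infty)$ and let $k\to\infty$.
\end{proof}

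\subsection{A cusp at the endpoint}

\begin{proposition}\label{prop:cusp}
Let $D=\{x+iy:0<x<1,\ |y|<x^2\}$, $a=0$ and $b=1$. Almost surely natural time is finite near $a$, and there is a time set $A$, accumulating only at the initial time, with $\underline{\dim}_{\rm B}\gamma(A)>d\,\overline{\dim}_{\rm B}A$.
\end{proposition}

\begin{proof}
By (K4) and $G_0\lesssim\dist(\cdot,\partial D)^{d-2}$, we have $\EE\mu(\{\Re z\le x\})\lesssim x^{2d-1}$. Start the clock at $a$, and fix $p\in(d,2d-1)$. By the Borel--Cantelli lemma, for all small $x$ the curve reaches $\{\Re z=x\}$ by time $x^p$.

Let $A$ consist of the first hitting times of the lines $\{\Re z=n^{-k}\}$, $n\ge2$, where $k$ is a fixed integer. Then $\overline{\dim}_{\rm B}A\le1/(1+kp)$. Projection to the real axis gives $\underline{\dim}_{\rm B}\gamma(A)\ge1/(1+k)$. Since $p>d$, the claim follows for large $k$.
\end{proof}

\section*{Use of artificial intelligence}
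This paper was written by an AI model and has not been refereed.

\end{document}
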